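\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathsf{M}}
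\newcommand{\sN}{\mathsf{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\title[Ishii's conjecture in arbitrary characteristic]{Ishii's conjecture for log terminal surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii's conjecture, recently proved by Nimura, describes the resolutions of $\bC^2/G$ that are moduli spaces of $G$-constellations. We prove it for every klt surface singularity with standard boundary and algebraically closed residue field, in equal or mixed characteristic. Such a singularity need not be a quotient by a linearly reductive group scheme, and we replace the group by an Auslander order. We also show that GIT chambers correspond bijectively to flat families with fully faithful Fourier--Mukai functor, and that the closure of a single chamber realizes every contraction of the maximal resolution.
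\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The McKay correspondence asks how much of the birational geometry of a singularity can be read off from a noncommutative resolution. For a finite group $G\subset SL_3(\bC)$, the moduli spaces $M_\theta$ of $G$-constellations with $\theta$ generic are exactly the projective crepant resolutions of $\bC^3/G$ \cite{CI,Yam}. For $G\subset GL_2(\bC)$, let $B$ be the boundary on $\bC^2/G$ for which the quotient map is crepant. Ishii predicted the following.

\begin{conjecture}[\cite{Ish}]
A resolution of $\bC^2/G$ is isomorphic to $M_\theta$ for a generic $\theta$ precisely when the maximal resolution of $(\bC^2/G,B)$ dominates it.
\end{conjecture}

Ishii showed that the condition is necessary, and that it is sufficient for abelian groups and for small groups. Dihedral reflection groups were treated by Capellan \cite{Cap}, and again by Nimura \cite{N1} using Bridgeland stability and Toda's work \cite{Toda}. Nimura \cite{N2} then settled the conjecture for all $G$ by embedding $G$ in $SL_3(\bC)$ and applying Yamagishi's theorem \cite{Yam}.

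Over $\bC$, the germs $(\bC^2/G,B)$ are exactly the klt surface germs with standard coefficients. So the conjecture is really a statement about klt singularities, and one can ask for it in any characteristic. There the group disappears. In characteristics $2$, $3$ and $5$, infinitely many klt surface singularities are not $F$-regular \cite{Har}, and hence are not quotients by linearly reductive group schemes \cite{LY}. We show that the conjecture holds for all of them, and also in mixed characteristic.

\subsection{The Auslander order}\label{sc:setting}
Throughout the paper, $R$ is a complete noetherian normal local domain of dimension two with algebraically closed residue field $k$. We make no assumption on the characteristic of $R$ or of $k$. Let $o$ be the closed point of $X=\Spec R$, and let
\[B=\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i,\qquad m_i\in\bZ_{\geq2},\]
be a boundary such that $(X,B)$ is klt. The \emph{maximal resolution} $Y_{\max}\to X$ is the resolution whose exceptional curves are exactly the divisors over $o$ with discrepancy at most $0$.

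Let $\cU$ be the root stack of $X\setminus\{o\}$ of order $m_i$ along each $D_i$. It has only finitely many indecomposable vector bundles $\cR_0=\cO,\cR_1,\dots,\cR_s$ (Proposition~\ref{pr:finite}). We put
\[\cR=\bigoplus_i\cR_i,\qquad \Lambda=\End(\cR),\qquad \delta=(\rk\cR_i)_i,\]
and call $\Lambda$ the \emph{Auslander order} of $(X,B)$. For $\theta\in\Theta:=\delta^\perp\subset\bQ^{s+1}$, let $M_\theta\to X$ be the moduli space of $\theta$-semistable $\Lambda$-modules of dimension vector $\delta$. Let $Y_\theta$ be the normalization of its irreducible component that dominates $X$.

If $(X,B)$ is the completion of $(\bC^2/G,B)$ at the origin, then $\cU$ is the stack quotient of the punctured formal plane by $G$. In this case $\Lambda$ is Morita equivalent to $\bC[[x,y]]\rtimes G$, and $M_\theta$ is the moduli space of $G$-constellations, pulled back to $X$.

\subsection{Main results}

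\begin{maintheorem}\label{th:A}
Let $(X,B)$ be as in \S\ref{sc:setting}.
\begin{enumerate}
\item For generic $\theta$, the scheme $M_\theta$ is a resolution of $X$ dominated by $Y_{\max}$.
\item Every resolution of $X$ dominated by $Y_{\max}$ is isomorphic to $M_\theta$ for some generic $\theta$.
\item A normal surface, projective and birational over $X$, is isomorphic to $Y_\theta$ for some $\theta\in\Theta$ if and only if it is dominated by $Y_{\max}$.
\end{enumerate}
\end{maintheorem}

Our method is to construct the universal family first and to find $\theta$ afterwards. A \emph{family} on a resolution $Y$ is a vector bundle $\cF$ with an $R$-linear action of $\Lambda$ whose generic fiber is that of $\cR$. We write $F_y$ for its fiber at a closed point $y$. The next theorem says that a very weak condition makes a family universal.

\begin{maintheorem}\label{th:B}
For a family $\cF$ on a resolution $Y\to X$, the following are equivalent.
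\begin{enumerate}
\item[(a)] For any two exceptional curves $E,E'$, possibly equal, there are closed points $y\in E$ and $y'\in E'$ with $\Hom_\Lambda(F_y,F_{y'})=0$.
\item[(b)] The functor $\Phi=\RG(\cF\otimes-)\colon D^b(Y)\to D^b(\Lambda)$ is fully faithful.
\item[(c)] For some generic $\theta$, the family $\cF$ induces an isomorphism $Y\cong M_\theta$.
\end{enumerate}
Hence the GIT chambers in $\Theta$ correspond bijectively to the pairs $(Y,\cF)$ satisfying \textup{(b)}, up to isomorphism and twisting by line bundles.
\end{maintheorem}

The parameter in (c) is given by an explicit formula, which also yields the following. Write $e_i\in\Lambda$ for the projection to $\cR_i$, and $L(\theta)=\sum_i\theta_i\,c_1(e_i\cF)$.

\begin{maintheorem}\label{th:C}
Let $\mathfrak C\subset\Theta$ be a chamber with moduli space $Y$ and universal family $\cF$. There is a linear map $\Pic(Y)_\bQ\to\Theta$, $H\mapsto\theta_H$, with $L(\theta_H)\equiv H$. If $H$ is nef, then $\theta_H\in\ol{\mathfrak C}$, and $Y_{\theta_H}$ is obtained from $Y$ by contracting the exceptional curves on which $H$ has degree zero.
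\end{maintheorem}

In particular, for any one chamber with moduli space $Y_{\max}$, all the surfaces in Theorem~\ref{th:A}(3) already occur on its closure.

\subsection{Relations with existing works}
Over $\bC$, Theorem~\ref{th:A}(1) is due to Ishii \cite{Ish}, and parts (2) and (3) are due to Nimura \cite{N2}. Our proof does not use these results, nor any threefold geometry. In positive characteristic, the $G$-Hilbert scheme of a linearly reductive quotient surface singularity is known to be its minimal resolution \cite{Lie,LY}. As far as we know, Theorems~\ref{th:B} and~\ref{th:C} are new even over $\bC$, apart from the implication (c)$\Rightarrow$(b), which is in \cite{Ish}. In \cite{CI,Yam,N2}, a prescribed contraction is reached after crossing walls of type $0$; Theorem~\ref{th:C} shows that this is unnecessary on surfaces.

Several steps adapt known ideas. Proposition~\ref{pr:generic} follows the pattern of \cite{BKR,VdB,Ish}, with a determinant argument in place of the intersection theorem on $Y\times Y$. The toric step in \S\ref{sc:toricstep} is a form of Kawamata's embedding \cite{Kaw} and is related to K\k{e}dzierski's recursion \cite{Ked}. The crepant step in \S\ref{sc:crepantstep} uses the full sheaves of Artin and Verdier \cite{AV}. It plays the role of the stack $[Y_H/(G/H)]$ in \cite{N1}, where $H=G\cap SL_2(\bC)$ and $Y_H$ is the minimal resolution of $\bC^2/H$; see also \cite{IIN}. Proposition~\ref{pr:finite} is known for linearly reductive quotients \cite{Aus,LY} and for rational double points \cite{AV}. Our proof of it combines \cite{GL} with elementary modifications in the style of Langton and Chen--Sun \cite{CS}.

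\subsection{Plan of the paper}
Section 2 collects facts on klt surfaces, the Auslander order and the moduli spaces. In \S3 we prove Theorem~\ref{th:A}(1) and Theorems~\ref{th:B} and~\ref{th:C}. In \S4 we construct a family on $Y_{\max}$ satisfying condition (a), which completes the proof of Theorem~\ref{th:A}. The appendix, \S5, proves Proposition~\ref{pr:finite}.

\subsection{Notation}
We write $K$ for the fraction field of $R$. Modules are left modules, and $D^b$ denotes the bounded derived category of coherent sheaves or of finitely generated modules. A \emph{model} is a normal integral scheme that is projective and birational over $X$, and a \emph{resolution} is a regular model. Isomorphisms of models are over $X$. On a model $Z$, the strict transform of $B$ is $B_Z$.

\section{Preliminaries}

\subsection{Models and the maximal resolution}
We use the birational geometry of excellent surfaces \cite{Lip,Kol,Tan}. Since $(X,B)$ is klt, $X$ has a rational singularity. Every model is therefore $\bQ$-factorial, and its exceptional curves are isomorphic to $\bP^1_k$. Every finite set of divisors over $o$ is the set of exceptional curves of a unique model.

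A non-exceptional prime divisor on a model $Z$ is finite over the complete local ring $R$, so it has exactly one closed point. For the same reason, the prime divisors of $\Spec\widehat\cO_{Z,z}$ correspond bijectively to the prime divisors of $Z$ through the closed point $z$.

Let $A(E)$ be the log discrepancy of a divisor $E$ with respect to $(X,B)$, and put
\[\Sigma(X,B)=\{E\text{ over }o\mid A(E)\le1\}.\]
This set is finite, and the corresponding model is $Y_{\max}$. It is regular because its minimal resolution can only extract divisors with $A\le1$.

\subsection{Toric pairs and their stacks}\label{sc:toric}
We recall the following from the classification in \cite[\S3.3]{Kol}. Let $C$ be a prime divisor such that $(X,C)$ is plt. Then $C$ is regular, the minimal resolution has a chain of exceptional curves which $C$ meets at one end, and $\Cl(R)$ is cyclic, say of order $n$. For a prime divisor $D\ne C$, the number $n(C\cdot D)$ is a positive integer, and it equals $1$ exactly when $(X,C+D)$ is lc. Such a $D$ exists, it generates $\Cl(R)$, and $K_X+C+D$ is Cartier. Finally, the different of $(X,C+\sum b_iD_i)$ on $C$ has degree
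\begin{equation}\label{eq:diff}
1-\frac1n+\sum_i b_i(C\cdot D_i),
\end{equation}
which is less than $1$ if this pair is plt.

\begin{definition}
The pair $(X,B)$ is \emph{toric} if there are prime divisors $C_1\ne C_2$ such that $(X,C_1+C_2)$ is lc and $B=\sum_{i=1}^2(1-1/m_i)C_i$ with $m_i\ge1$.
\end{definition}

\begin{lemma}\label{lm:toric}
Let $(X,B)$ be toric. There are a sublattice $\sM\subset\bZ^2$ of finite index and a regular local ring $S$, graded by $\Xi=\bZ^2/\sM$, such that $S_0=R$. The ring $S$ has regular parameters $x_1,x_2$ whose degrees are the standard basis vectors, and $\cU$ is the complement of the closed point in $[\Spec S/\Xi^\vee]$.
\end{lemma}

\begin{proof}
For $d\in\bZ^2$ put $C_d=d_1C_1/m_1+d_2C_2/m_2$. Let $\sM$ consist of those $d$ for which $C_d$ is a principal divisor. Its index is $nm_1m_2$. Choose a homomorphism $h\colon\sM\to K^\times$ with $\operatorname{div}h(d)=C_d$, and set
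\[S=\Bigl(\bigoplus_{d\in\bZ^2}H^0(X,\lfloor C_d\rfloor)\,x^d\Bigr)\Big/\bigl(x^d-h(d)\bigr)_{d\in\sM}.\]
Away from $o$, this is the usual presentation of the root stack.

The quotient $S/x_1S$ has $nm_2$ nonzero graded pieces, namely those with $m_1\mid d_1$. Each is free of rank one over the discrete valuation ring $\cO_{C_1}$. Since $n(C_1\cdot C_2)=1$, the element $x_2^{nm_2}\in R$ restricts to a uniformizer of $\cO_{C_1}$. Hence $S/(x_1,x_2)$ has length one. The ring $S$ is finite over $R$, and powers of $x_1,x_2$ lie in the maximal ideal of $R$. So $S$ is local with maximal ideal $(x_1,x_2)$.
\end{proof}

Graded reflexive $S$-modules are free. So for a toric pair we have $\cR=\bigoplus_{\chi\in\Xi}\cO(\chi)$, and $\Lambda$-modules are the same as $\Xi$-graded $S$-modules.

Let $\sN=\Hom(\sM,\bZ)\subset\bQ^2$. It contains the standard basis $\varepsilon_1,\varepsilon_2$. Write $|v|=v_1+v_2$. If $v\in\sN$ has positive coordinates and is $b$ times a primitive vector, then the monomial valuation $x_i\mapsto v_i$ restricts on $K$ to $b\cdot\operatorname{ord}_{E_v}$ for a divisor $E_v$, and $A(E_v)=|v|/b$. These divisors are the lc places of $(X,C_1+C_2)$ over $o$. Any other divisor over $o$ has positive integral log discrepancy for $(X,C_1+C_2)$, and so has $A>1$. Thus
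\begin{equation}\label{eq:sigmatoric}
\Sigma(X,B)=\{E_v\mid v\in\sN,\ v_1,v_2>0,\ |v|\le1\}.
\end{equation}

Now let $(X,B)$ be arbitrary. A \emph{toric model} is a model $Z$ with a boundary $B'$ that has standard coefficients and pushes forward to $B$, such that the completion of $(Z,B')$ at each closed point is toric.

Given a toric model, choose finitely many prime divisors $C_i$ on $Z$, including the components of $B'$ and two branches as above at each singular point. Write $B'=\sum(1-1/m_i)C_i$, and let $\pi\colon\cZ\to Z$ be the quotient of
\[\Spec_Z\bigoplus_d\cO_Z\bigl(\lfloor\textstyle\sum_i d_iC_i/m_i\rfloor\bigr)\]
by the grading torus. Over each completed local ring, $\cZ$ is the stack $[\Spec S/\Xi^\vee]$ of Lemma~\ref{lm:toric}. So $\cZ$ is regular, it contains $\cU$, and $\pi_*$ is exact. Every coherent sheaf on $\cZ$ is a quotient of a sum of line bundles, so line bundles generate $D^b(\cZ)$.

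Put $\omega_\cZ=\cO_\cZ(K_Z+B')$. For a vector bundle $G$, the sheaf $\pi_*G$ is Cohen--Macaulay, and its $\omega_Z$-dual is $\pi_*(G^\vee\otimes\omega_\cZ)$, as one checks in codimension one. Grothendieck duality for $Z\to X$ then gives
\begin{equation}\label{eq:duality}
\RHom_\cZ(G,\omega_\cZ)\cong\RHom_R(\RG(G),\omega_R)\qquad(G\in D^b(\cZ)).
\end{equation}

\subsection{Plt blow-ups}\label{sc:plt}
The following lemma is standard.

\begin{lemma}
There is a model $Z$ with a single exceptional curve $E$ such that $(Z,B_Z+E)$ is plt.
\end{lemma}

\begin{proof}
Take a log resolution $Y\neq X$, with crepant sub-boundary $\Delta$, and an effective exceptional $\bQ$-divisor $H$ with $-H$ ample. After perturbing and rescaling $H$, exactly one curve $E$ has coefficient $1$ in $\Delta+H$, and all other coefficients are smaller. Let $g\colon Y\to Z$ contract the other exceptional curves. The divisor $K_Y+\Delta+H-g^*(K_Z+B_Z+E)$ is $g$-exceptional and $g$-antinef, hence effective. The claim follows.
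\end{proof}

The coefficients of $B$ are at least $1/2$. By \eqref{eq:diff}, at most one component $D$ of $B_Z$ passes through a given point of $E$, and $(Z,E+D)$ is lc there. So $(Z,B_Z+(1-1/b)E)$ is a toric model for every integer $b\ge1$.

Let $\cZ$ be the stack for $b=1$, and let $\cC\subset\cZ$ be the divisor over $E$. In a chart, let $x_2$ define $\cC$ and let $x_1$ define the other branch. Then $\Xi$ is generated by $\deg x_1$, and $\cC$ is a root stack of $E\cong\bP^1$, that is, a weighted projective line. Its weights $q_i\geq2$ are the orders of the nontrivial groups $\Xi$. By adjunction, the numbers
\begin{equation}\label{eq:wl}
w:=-\deg\omega_\cC=2-\sum_i\Bigl(1-\frac1{q_i}\Bigr),\qquad \ell:=-E^2
\end{equation}
satisfy $w=A(E)\,\ell>0$. So either there are at most two weights, or the weights are $(2,2,q)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

\subsection{The Auslander order}
Endomorphism rings of vector bundles on $\cU$ are finite over $R$, so the Krull--Schmidt theorem holds. We prove the next statement in \S5.

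\begin{proposition}\label{pr:finite}
Up to isomorphism, there are only finitely many indecomposable vector bundles on $\cU$.
\end{proposition}

The functor $G\mapsto H^0(\cU,\cR\otimes G)$ is an equivalence from vector bundles on $\cU$ to finitely generated projective $\Lambda$-modules. The kernel of a map of vector bundles on $\cU$ is again a vector bundle. Hence $\Lambda$ has global dimension at most two.

The ring $\Lambda$ is a Cohen--Macaulay $R$-module, and $\Lambda\otimes K=\End_K(W)$, where $W$ is the generic fiber of $\cR$. The opposite ring is $\End(\cR^\vee)$, so it is again the Auslander order. The trace pairing identifies $\omega_\Lambda:=\Hom_R(\Lambda,\omega_R)$ with $\Hom(\cR,\cR\otimes\omega_\cU)$. Thus $\omega_\Lambda$ is an invertible bimodule, and
\begin{equation}\label{eq:index}
\omega_\Lambda^{\otimes r}=\Lambda\otimes_R\cO_X(r(K_X+B))
\end{equation}
whenever $r(K_X+B)$ is Cartier. We fix such an $r>0$.

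\subsection{Moduli spaces}
The dimension vector of a $\Lambda$-module $N$ of finite length is $(\operatorname{length}e_iN)_i$. A module of dimension vector $\delta$ is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta$ is positive (resp.\ non-negative) on its nonzero proper submodules. We call $\theta$ \emph{generic} if the two notions agree. A \emph{chamber} is a maximal set of generic parameters with the same stable modules. Since $\delta_0=1$, generic parameters are dense.

King's construction \cite{King} works over $R$ by Seshadri's theory \cite{Ses}; compare \cite[\S6]{VdB}. It produces the coarse moduli scheme $M_\theta$, which is projective over the affine quotient $M_0$. The latter is finite over $X$ by the valuative criterion, because $\Lambda$ is finite over $R$ and so every representation over a discretely valued field contains an invariant lattice.

A family of semistable modules on $Y$ induces a morphism $Y\to M_\theta$, and the polarization of $M_\theta$ pulls back to a positive multiple of $L(\theta)$. For generic $\theta$ the moduli space is fine, and its closed points are the stable modules. For every $\theta$, the generic fiber of $M_\theta\to X$ is the single point $W$.

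\section{Flat families and King stability}

\subsection{A numerical lemma}
In this subsection $\cF$ is a family on a model $Y$, which may be singular. For a finitely generated $\Lambda$-module $N$, put
\[\Psi N=\cF^\vee\Lot_\Lambda N.\]
This is a complex of vector bundles in degrees $-2,-1,0$. The functor $\Psi$ is left adjoint to $\Phi$, so
\[\RHom_Y(\Psi N,\cO_y)=\RHom_\Lambda(N,F_y).\]
In particular, $y$ lies in the support of $\cH^0(\Psi N)$ if and only if $\Hom(N,F_y)\ne0$.

If $N$ has finite length, then $\Psi N$ is supported over $o$. Let $z(N)$ be the alternating sum of the $1$-cycles of its cohomology sheaves, and let $\chi(\Psi N)$ be the alternating sum of the lengths of its hypercohomology groups. Both are additive, so they depend only on the dimension vector of $N$.

\begin{lemma}\label{lm:num}
Let $N$ have finite length. Then $\cH^{-2}(\Psi N)=0$, and $\cH^{-1}(\Psi N)$ has no nonzero subsheaf of finite length. If $N$ has dimension vector $\delta$, then $z(N)=0$ and $\chi(\Psi N)=1$.
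\end{lemma}

\begin{proof}
Write $\Psi N=[P_2\to P_1\to P_0]$. The first map is generically injective, hence injective. Since $Y$ is Cohen--Macaulay, $P_1/P_2$ has positive depth at closed points. This sheaf contains $\cH^{-1}(\Psi N)$, which proves the first claim.

It is enough to prove the second claim for one module. Choose a curve $C\subset X$ outside the support of $B$. Its normalization is the spectrum of a discrete valuation ring $O$ with residue field $k$. Let $\varpi$ be a uniformizer, and let $L$ be $\Lambda e_0\otimes_RO$ modulo torsion. Then $N=L/\varpi L$ has dimension vector $\delta$, and $\Psi N$ is the cone of $\varpi$ acting on $\Psi L$.

It follows that $\det\Psi N$ is trivial. So $z(N)$ is the divisor of a rational function. This function is invertible on $X\setminus\{o\}$, hence on $X$, and $z(N)=0$.

The hypercohomology groups of $\Psi L$ are finite $O$-modules, and $\chi(\Psi N)$ is the alternating sum of their ranks. These ranks can be computed at the generic point of $C$. There $\Lambda$ is a matrix algebra and $\cF$ is its standard module, so $\Psi L$ becomes the fraction field of $O$. Hence $\chi(\Psi N)=1$.
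\end{proof}

\begin{lemma}\label{lm:point}
Let $N$ have dimension vector $\delta$, and suppose that $\Hom(N,F_y)\neq0$ for only finitely many closed points $y$. Then there is exactly one such point $y$. Moreover, $\Psi N\cong\cO_y$, and $Y$ is regular at $y$.
\end{lemma}

\begin{proof}
By assumption $\cH^0(\Psi N)$ has finite length. Since $z(N)=0$, so does $\cH^{-1}(\Psi N)$, which therefore vanishes. Thus $\Psi N$ is a sheaf of length $\chi(\Psi N)=1$. It is a perfect complex, so $Y$ is regular at its support.
\end{proof}

\subsection{Full faithfulness}
Now let $f\colon Y\to X$ be a resolution. By Grothendieck duality,
\[\RHom_\Lambda(\Phi G,\omega_\Lambda)=\RHom_R(\Phi G,\omega_R)=\RHom_Y(G,\omega_Y\otimes\cF^\vee).\]
Hence $\Phi$ has a right adjoint, namely $\Phi^!=\omega_Y\otimes\Psi(\omega_\Lambda^{-1}\otimes_\Lambda-)$.

\begin{proposition}\label{pr:criterion}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{th:B} are both equivalent to
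\begin{enumerate}
\item[(b$'$)] $\Psi F_y\cong\cO_y$ for every closed point $y\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (b) implies (a).

Assume (a). By semicontinuity, $\Hom(F_y,F_{y'})=0$ on a dense open subset of each $E\times E'$. Let $y'$ be a general point of an exceptional curve. Then
\[\Hom_{\Lambda^{\mathrm{op}}}(F_{y'}^*,F_y^*)=\Hom_\Lambda(F_y,F_{y'})\]
vanishes for all but finitely many $y$. By Lemma~\ref{lm:point} for the $\Lambda^{\mathrm{op}}$-family $\cF^\vee$, it vanishes for all $y\ne y'$. So for \emph{every} $y$, the module $F_y$ satisfies the hypothesis of Lemma~\ref{lm:point}. This gives (b$'$).

Assume (b$'$). The counit $\Psi\Phi\cO_y\to\cO_y$ is nonzero, so it is an isomorphism. Thus $\Phi$ is fully faithful on skyscraper sheaves and their shifts. The cone of $\cO_y\to\Phi^!\Phi\cO_y$ is then right orthogonal to all skyscraper sheaves, so it is zero. It follows that, for any $G$, the cone of $\Psi\Phi G\to G$ is left orthogonal to all skyscraper sheaves. So it is zero too, and (b) holds.
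\end{proof}

\begin{proposition}\label{pr:discrepancy}
If $\Phi$ is fully faithful, then $Y$ is dominated by $Y_{\max}$.
\end{proposition}

\begin{proof}
There is a natural transformation $\Phi^!\cong\Psi\Phi\Phi^!\to\Psi$. Evaluating it on $\omega_\Lambda$ gives a map of sheaves of right $\Lambda$-modules
\[\tau\colon\omega_Y\otimes\cF^\vee\longrightarrow\cF^\vee\otimes_\Lambda\omega_\Lambda.\]
At the generic point, $\Phi$ is the Morita equivalence between $K$ and $\End_K(W)$, and our transformation is the canonical identification of its two adjoints. Duality sends $\varphi\in W^\vee$ to the homomorphism $W\to\End_K(W)^*$ given by $u\mapsto(a\mapsto\varphi(au))$. The trace pairing turns this into $u\mapsto u\otimes\varphi$. So $\tau$ is generically the identity of $\omega_R\otimes W^\vee$.

Iterating $\tau$ and using \eqref{eq:index}, we get a map
\[\omega_Y^{\otimes r}\otimes\cF^\vee\to f^*\cO_X(r(K_X+B))\otimes\cF^\vee\]
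that is generically the identity. Therefore $f^*(K_X+B)-K_Y$ is effective.
\end{proof}

\subsection{Moduli spaces for generic parameters}
Together with Proposition~\ref{pr:discrepancy}, the next result proves Theorem~\ref{th:A}(1) and the implication (c)$\Rightarrow$(b).

\begin{proposition}\label{pr:generic}
For generic $\theta$, the scheme $M_\theta$ is a resolution of $X$, and its universal family satisfies \textup{(b)}.
\end{proposition}

\begin{proof}
Pull the universal family back along the finite morphism $Y=Y_\theta\to M_\theta$. Let $N$ be a closed point of $M_\theta$. By stability, $\Hom(N,F_y)\neq0$ exactly when $y$ lies over $N$. Lemma~\ref{lm:point} now shows that $Y\to M_\theta$ is bijective on closed points, that $Y$ is regular, and that (b$'$) holds. So $\Phi$ is fully faithful.

It remains to compare the completed local rings. Let $T$ be an artinian local $R$-algebra with residue field $k$, and let $N_T$ be a deformation of $F_y$ over $T$. As a $\Lambda$-module, $N_T$ is an iterated extension of copies of $F_y$. By full faithfulness, $N_T=\Phi G$ for a sheaf $G$ supported at $y$ with an action of $T$, and $G$ is unique up to isomorphism. It has the same length as $T$, and $G\otimes_Tk=\cO_y$. So $G$ is free of rank one over $T$, and it defines a homomorphism $\cO_{Y,y}\to\End_T(G)=T$. This is the unique $T$-point of $Y$ inducing $N_T$.

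Thus $Y\to M_\theta$ induces isomorphisms of completed local rings at all closed points. Every point of $M_\theta$ specializes to a closed point, so $Y\cong M_\theta$.
\end{proof}

\subsection{Construction of the stability parameter}
Let $\cF$ be a family on a resolution $Y$ that satisfies (b). For $H\in\Pic(Y)_\bQ$, define
\[\theta_H(N)=H\cdot z(N),\qquad \eta(N)=\chi(\Psi N)-\frac{\operatorname{length}N}{\sum_i\delta_i}.\]
By Lemma~\ref{lm:num}, both $\theta_H$ and $\eta$ belong to $\Theta$.

\begin{lemma}\label{lm:sub}
Let $N$ be a nonzero proper submodule of $F_y$. Then $z(N)$ is effective. If $z(N)=0$, then $\eta(N)>0$.
\end{lemma}

\begin{proof}
Put $Q=F_y/N$, and consider the triangle $\Psi N\to\cO_y\to\Psi Q$. Since $\cH^{-2}(\Psi Q)=0$, the complex $\Psi N$ is a sheaf. So $z(N)$ is effective.

If $z(N)=0$, this sheaf has finite length. The kernel of $\Psi N\to\cO_y$ is $\cH^{-1}(\Psi Q)$, so it vanishes by Lemma~\ref{lm:num}. The map is nonzero, being adjoint to the inclusion. Hence $\Psi N\cong\cO_y$ and $\chi(\Psi N)=1$, which gives $\eta(N)>0$.
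\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Only (b)$\Rightarrow$(c) is left. Take $H$ ample and put
\[\theta=\theta_H+\epsilon\eta\]
for a small rational $\epsilon>0$. The submodules of the $F_y$ have only finitely many dimension vectors. So every $F_y$ is $\theta$-stable by Lemma~\ref{lm:sub}.

Let $N$ be a $\theta$-semistable module of dimension vector $\delta$. Any nonzero map $N\to F_y$ is an isomorphism, and the $F_y$ are pairwise non-isomorphic by (b). Lemma~\ref{lm:point} therefore gives $N\cong F_y$ for some $y$. So $\theta$ is generic, and $Y\to M_\theta$ is bijective on closed points. Both schemes are resolutions of $X$ by Proposition~\ref{pr:generic}, so this morphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
For an exceptional curve $E$ and any $\theta\in\Theta$, Riemann--Roch gives $L(\theta)\cdot E=\theta(\Phi\cO_E)$. Since $\Psi\Phi\cO_E\cong\cO_E$, we get $L(\theta_H)\cdot E=H\cdot E$.

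Let $H$ be nef. By Lemma~\ref{lm:sub}, every $F_y$ is $\theta_H$-semistable. For $\theta\in\mathfrak C$ and rational $\epsilon>0$, every $F_y$ is then $(\theta_H+\epsilon\theta)$-stable. The preceding proof shows that $\theta_H+\epsilon\theta\in\mathfrak C$, so $\theta_H\in\ol{\mathfrak C}$. Finally, the induced morphism $Y\to Y_{\theta_H}$ pulls an ample class back to $L(\theta_H)\equiv H$. So it contracts exactly the curves with $H\cdot E=0$.
\end{proof}

\section{Construction of a family on the maximal resolution}

Condition (a) only involves general points of the exceptional curves. So the family we need can be specified in codimension one.

\subsection{Orthogonal lattices}
Let $E$ be a divisor over $o$, with valuation ring $O_E\subset K$. A \emph{lattice along $E$} is a $\Lambda$-stable $O_E$-lattice $L_E\subset W$. Its reduction is a $\Lambda\otimes k(E)$-module, which spreads out to modules $F_{E,y}$ for $y$ in a dense open subset of $E$.

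\begin{definition}
An \emph{orthogonal system} for $(X,B)$ consists of a lattice $L_E$ for each $E\in\Sigma(X,B)$, such that $\Hom_\Lambda(F_{E,y},F_{E',y'})=0$ for all $E,E'$ and general $(y,y')\in E\times E'$.
\end{definition}

\begin{lemma}\label{lm:transfer}
Let $(Z,B')$ be a toric model with stack $\cZ$. Let $\wt\cR$ be a vector bundle on $\cZ$ that extends $\cR$ together with its $\Lambda$-action. Suppose that:
\begin{enumerate}
\item the functor $H^0(\wt\cR\otimes-)$ to $\Lambda$-modules is fully faithful on sheaves of finite length;
\item each $E\in\Sigma(X,B)$ is a curve on $Z$, or has log discrepancy at most $1$ for $(Z,B')$;
\item the completion of $(Z,B')$ at each closed point has an orthogonal system.
\end{enumerate}
Then $(X,B)$ has an orthogonal system.
\end{lemma}

\begin{proof}
If $E$ is a curve on $Z$, let $L_E$ be the stalk of $\pi_*\wt\cR$ at its generic point. Then $F_{E,y}=H^0(\wt\cR\otimes\pi^*\cO_y)$.

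Otherwise $E$ lies over a closed point $z$, and (2) and (3) provide a lattice $L'_E$ for the completion at $z$. Regard $L'_E$ and its fibers $F'_{E,y}$ as graded $S$-modules, that is, as sheaves on the chart of $\cZ$ at $z$. Then $H^0(\wt\cR\otimes L'_E)$ is a $\Lambda$-stable lattice in $W\otimes_KK'$, where $K'$ is the fraction field of $\widehat\cO_{Z,z}$. The valuation rings of $E$ in $K$ and in $K'$ have the same completion. So intersecting with $W$ gives a lattice $L_E$ with $F_{E,y}=H^0(\wt\cR\otimes F'_{E,y})$.

By (1), homomorphisms between these modules can be computed on $\cZ$. For general $(y,y')$, either the two sheaves have disjoint supports, or $E$ and $E'$ lie over the same closed point and (3) applies.
\end{proof}

\subsection{The toric case}\label{sc:toricstep}

\begin{proposition}\label{pr:toric}
Every toric pair has an orthogonal system.
\end{proposition}

\begin{proof}
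We use the notation of \S\ref{sc:toric} and argue by induction on the cardinality of
\[P=\{v\in\sN\mid v_1,v_2>0,\ |v|\le1\}.\]
If $P$ is empty, there is nothing to prove by \eqref{eq:sigmatoric}. Otherwise choose $v\in P$ with $|v|$ \emph{maximal}, and write it as $b$ times a primitive vector. Let $Z$ extract $E_v$, and put $B'=B_Z+(1-1/b)E_v$. This is a toric model. Its two special points have the lattice $\sN$, with $(\varepsilon_1,v)$ and $(v,\varepsilon_2)$ in place of the standard basis. At all other points the set $\Sigma$ is empty.

Let $v'\in P$ lie off the ray of $v$, say $v'=\alpha\varepsilon_i+\beta v$ with $\alpha,\beta>0$. Then $\alpha+\beta|v|\le|v|\le1$, and so $\alpha+\beta\le1$. This is condition (2) of Lemma~\ref{lm:transfer}. The sets $P$ at the two special points are contained in $P\setminus\{v\}$, so condition (3) holds by induction.

For condition (1), we describe $\cZ$ as a weighted blow-up. The vector $v$ defines a homomorphism $\Xi\to\bQ/\bZ$. Put
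\[\wt\Xi=\{(\chi,j)\in\Xi\times\bQ\mid j\equiv v(\chi)\bmod\bZ\},\qquad
\wt S_{(\chi,j)}=\{g\in S_\chi\mid v(g)\ge j\},\]
where $v(g)$ is the monomial valuation. Let $X_i\in\wt S$ be $x_i$, placed in degree $(\deg x_i,v_i)$. Then $\cZ$ is the quotient of $\Spec\wt S\setminus V(X_1,X_2)$ by $\wt\Xi^\vee$. We claim that
\begin{equation}\label{eq:coh}
H^0(\cO(\chi,j))=S_\chi\ \text{ for }j<1,\qquad H^1(\cO(\chi,j))=0\ \text{ for }j>-|v|.
\end{equation}
The first equality holds because $v(g)$ is non-negative and congruent to $j$ for $0\neq g\in S_\chi$. For the second, note that the exceptional divisor has ideal sheaf $\cO(0,1)$ and homogeneous coordinate ring $k[X_1,X_2]$. On this divisor, $H^1$ is concentrated in degrees $j\le-|v|$. The claim follows from Serre vanishing by descending induction on $j$.

Put $\wt\cR=\bigoplus_{0\le j<1}\cO(\chi,j)$. It has one summand for each $\chi$, and $\End(\wt\cR)=\Lambda$ by \eqref{eq:coh}. Let $T$ be the sum of the summands with $0\le j<|v|$, and let $e\in\Lambda$ be the corresponding idempotent. Again by \eqref{eq:coh},
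\[\RG(\wt\cR\otimes T^\vee)=\Lambda e,\qquad \RHom(T,T)=e\Lambda e.\]
So $\RG(\wt\cR\otimes-)$ is fully faithful on the thick subcategory generated by $T^\vee$. The Koszul complex of $X_1,X_2$ is exact on $\cZ$ and has width $|v|$. Its twists show that this subcategory contains every $\cO(\chi,j)$, so it is all of $D^b(\cZ)$. Now Lemma~\ref{lm:transfer} applies.
\end{proof}

\subsection{Crepant toric models}\label{sc:crepantstep}
A toric model $(Z,B')$ is \emph{crepant} if $K_Z+B'$ is the pullback of $K_X+B$.

\begin{proposition}\label{pr:crepant}
Let $(Z,B')$ be a crepant toric model. Then $\cR$ extends, with its $\Lambda$-action, to a vector bundle $\wt\cR$ on $\cZ$ such that $\RG(\wt\cR\otimes-)\colon D^b(\cZ)\to D^b(\Lambda)$ is an equivalence.
\end{proposition}

\begin{proof}
Write $\omega=\omega_\cZ$, so that $\omega^r\cong\cO$. We first show that $H^1(\cZ,\omega^j)=0$ for all $j\in\bZ$. We have $\pi_*\omega^j=\cO_Z(D)$, where
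\[D=\lfloor j(K_Z+B')\rfloor\equiv K_Z+\Delta,\qquad\Delta=B'-\{jB'\}.\]
The coefficients of $B'$ are standard, so $0\le\Delta\le B'$ and $(Z,\Delta)$ is klt. Kawamata--Viehweg vanishing holds for birational morphisms of excellent surfaces \cite[Theorem~3.3]{Tan}: if $(Z,\Delta)$ is klt and $D-K_Z-\Delta$ is relatively nef, then $H^1(\cO_Z(D))=0$. This gives the claim.

Let $\iota\colon\cU\to\cZ$ be the inclusion. A vector bundle $G$ on $\cU$ is a quotient of a sum of powers of $\omega_\cU$, because $X\setminus\{o\}$ is quasi-affine and $\omega_\cU$ generates the character group of each stabilizer. Let $\wt G$ be the double dual of the subsheaf of $\iota_*G$ generated by the images of all maps $\omega^j\to\iota_*G$. It is a vector bundle extending $G$, and there is a map
\begin{equation}\label{eq:gen}
\bigoplus_a\omega^{j_a}\longrightarrow\wt G
\end{equation}
from a finite sum, with cokernel of finite length.

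This construction is functorial and commutes with tensoring by $\omega$. In particular $\Hom(\wt G_1,\wt G_2)=\Hom(G_1,G_2)$. Also $\wt\cO=\cO$, because a map $\omega_\cU^j\to\cO_\cU$ has a regular function as its $r$-th power, and so extends to $\cZ$.

Coherent sheaves on $\cZ$ have no $H^2$, so \eqref{eq:gen} gives $H^1(\wt G)=0$. Thus $\RG(\wt G)=H^0(\cU,G)$ is a maximal Cohen--Macaulay $R$-module. By \eqref{eq:duality} we get $H^1(\wt G^\vee\otimes\omega)=0$. Twisting $G$, we obtain $H^1(\wt G^\vee\otimes\omega^j)=0$ for all $j$. Using \eqref{eq:gen} once more, we find $\Ext^1(\wt G_1,\wt G_2)=0$ for all $G_1,G_2$. Therefore
\[\RHom(\wt\cR,\wt\cR)=\Lambda.\]
So the left adjoint $\wt\cR^\vee\Lot_\Lambda-$ of our functor is fully faithful.

Let $G$ be a line bundle on $\cZ$, and complete the counit to a triangle $G'\to G\to G''$. Then $\RG(\wt\cR\otimes G'')=0$, so $\RHom(G'',\wt\cR^\vee\otimes\omega)=0$ by \eqref{eq:duality}. Tensoring by $\omega_\cU$ permutes the indecomposable bundles, so $\wt\cR^\vee\otimes\omega\cong\wt\cR^\vee$. Hence $\RHom(G'',G')=0$ and $G\cong G'\oplus G''$. Since $G$ is indecomposable and $\RG(\wt\cR\otimes G)\ne0$, we conclude that $G''=0$. Line bundles generate $D^b(\cZ)$, so the functor is an equivalence.
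\end{proof}

\begin{proposition}\label{pr:exists}
The pair $(X,B)$ has a crepant toric model.
\end{proposition}

\begin{proof}
Take a plt blow-up $Z$ with exceptional curve $E$, as in \S\ref{sc:plt}.

\emph{Case 1: there are at most two weights.} Choose two points of $E$ that include the weighted ones. Through them choose curves $C_1,C_2$ that include the components of $B_Z$ and make $(Z,E+C_1+C_2)$ lc. By \eqref{eq:diff},
\[(K_Z+E+C_1+C_2)\cdot E=-2+1+1=0.\]
So the image of this pair on $X$ is lc, and $(X,B)$ is itself toric.

\emph{Case 2: there are three weights, not of the form $(2,2,q)$ with $q$ odd.} By \eqref{eq:wl}, $w=1/\operatorname{lcm}(q_i)$. The number $\ell$ is the degree of a line bundle on $\cC$, so $\ell=bw$ for an integer $b\ge1$. Then $A(E)=1/b$, and $(Z,B_Z+(1-1/b)E)$ is a crepant toric model.

\emph{Case 3: the weights are $(2,2,q)$ with $q\ge3$ odd.} Here $w=1/q$ and $\ell=c/2q$ for an integer $c\ge1$, so $A(E)=2/c$. In the chart at the point of weight $q$, write $\deg x_2=t\deg x_1$. Then
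\[\sN=\bZ^2+\bZ\cdot\tfrac1q(1,t),\]
and $E$ corresponds to $\varepsilon_2$. The line bundle $\cO(\cC-t\{x_1=0\})|_\cC$ has trivial character at this point. So its degree $-c/2q-t/q$ lies in $\frac12\bZ$, which means that $2t\equiv-c\pmod q$. It follows that
\[v=\Bigl(\frac1q,\ \frac{c(q-1)}{2q}\Bigr)\]
belongs to $\sN$, and that $v,\varepsilon_2$ form a basis of $\sN$. The log discrepancy of $E_v$ with respect to $(X,B)$ is $v_1+A(E)v_2=1$.

Let $Z_1$ be the model that extracts only $E_v$. Then $(Z_1,B_{Z_1})$ is crepant. Let $Z_2$ be the model that extracts both $E$ and $E_v$. It is a toric blow-up of $Z$, so $(Z_2,B_{Z_2})$ is a toric model. At the point $E\cap E_v$, the surface $Z_2$ is regular and has no boundary. So $Z_2\to Z_1$ is a plt blow-up with only the two weights $(2,2)$. By Case 1, $(Z_1,B_{Z_1})$ is toric at the image of $E$. Elsewhere it agrees with $(Z_2,B_{Z_2})$, so it is a toric model.
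\end{proof}

\begin{example}
Let $R$ be regular with parameters $x,y$, where $x$ may be a prime number. Let $B=(1-1/m)\{y^2=x^3\}$ with $2\le m\le5$. Over $\bC$ these are the quotients by the reflection groups $S_3$, $G_4$, $G_8$ and $G_{16}$. The blow-up with weights $(2,3)$ is a plt blow-up. Its curve $\cC$ has weights $(2,3,m)$, and $A(E)=6/m-1$.

For $m=3,4,5$ we are in Case 2, with $b=1,2,5$. For $m=2$ we are in Case 3, and $Z_1$ is the ordinary blow-up of $o$. Over $\bC$, its stack is the one used in \cite{N1} for the dihedral group of order six. The construction is the same in residue characteristics $2$, $3$ and $5$.
\end{example}

\subsection{Proof of Theorem~\ref{th:A}}
Part (1) was proved in \S3.

Take a crepant toric model, which exists by Proposition~\ref{pr:exists}. The three conditions of Lemma~\ref{lm:transfer} hold by Proposition~\ref{pr:crepant}, by crepancy, and by Proposition~\ref{pr:toric}, respectively. So $(X,B)$ has an orthogonal system $(L_E)$.

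Let $Y$ be a resolution dominated by $Y_{\max}$. Let $\cF$ be the reflexive subsheaf of $W$ that agrees with $\Lambda e_0$ over $X\setminus\{o\}$ and with $L_E$ along each exceptional curve $E$. It is stable under $\Lambda$, and it is locally free because $Y$ is a regular surface. It satisfies condition (a), so Theorem~\ref{th:B} gives part (2).

Let $Z$ be a model dominated by $Y_{\max}$, and let $H$ be the pullback of an ample divisor on $Z$. Applying Theorem~\ref{th:C} to a chamber with moduli space $Y_{\max}$, we get $Z\cong Y_{\theta_H}$. Conversely, given any $\theta$, choose a generic $\theta'$ so close to it that $\theta'$-stable modules are $\theta$-semistable. Then $M_{\theta'}$ dominates $Y_\theta$, and $Y_{\max}$ dominates $M_{\theta'}$ by part (1). This proves part (3). \qed

\section{Appendix}

Here we prove Proposition~\ref{pr:finite}, using only \S\S2.1--2.3. Let $\cC\subset\cZ$, $w$ and $\ell$ be as in \S\ref{sc:plt}. The conormal bundle $\cN=\cO(-\cC)|_\cC$ has degree $\ell$. We write $\mu$ for the slope of a bundle on $\cC$. The following lemma goes back to \cite{GL}.

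\begin{lemma}\label{lm:curve}
If $P,Q$ are semistable bundles on $\cC$ with $\mu(Q)>\mu(P)-w$, then $\Ext^1(P,Q)=0$. Every vector bundle on $\cC$ is a direct sum of stable bundles, and only finitely many stable bundles have slope in $[0,\ell)$.
\end{lemma}

\begin{proof}
By Serre duality, $\Ext^1(P,Q)$ is dual to $\Hom(Q,P\otimes\omega_\cC)$, which vanishes for slope reasons. Hence Harder--Narasimhan and Jordan--H\"older filtrations split. The stable bundles with slope in a half-open interval of length $w$, ordered by slope, have a unitriangular Euler matrix. So there are at most $\rk K_0(\cC)$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:finite}]
Call a vector bundle $G$ on $\cZ$ \emph{normalized} if all stable summands of $G|_\cC$ have slope in $[0,\ell)$.

We first show that every bundle on $\cU$ has a normalized extension. Start with any reflexive extension $G$; it is locally free. After twisting by a power of $\cO(\cC)$, all slopes are less than $\ell$. Write $G|_\cC=P\oplus Q$, where $Q$ is the sum of the summands of negative slope. The kernel $G'$ of $G\to Q$ is another locally free extension, and there is an exact sequence
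\[0\to Q\otimes\cN\to G'|_\cC\to P\to0.\]
So all slopes of $G'|_\cC$ are still less than $\ell$, and the smallest slope is either non-negative or has increased by at least $\ell$. After finitely many steps the extension is normalized.

Let $G,G'$ be normalized. By Lemma~\ref{lm:curve}, $H^1(\cC,G^\vee\otimes G'\otimes\cN^j)=0$ for all $j\ge1$. Serre vanishing and descending induction give $H^1(\cZ,G^\vee\otimes G'(-\cC))=0$. Hence the restriction map
\[\Hom(G,G')\to\Hom(G|_\cC,G'|_\cC)\]
is surjective. All closed points of $\cZ$ lie on $\cC$, so any lift of an isomorphism is an isomorphism. Thus $G|_\cC$ determines $G$.

If $G|_\cU$ is indecomposable, then so is $G$, and the finite $R$-algebra $\End(G)$ is local. Its quotient $\End(G|_\cC)$ is then local too. So $G|_\cC$ is one of the finitely many stable bundles with slope in $[0,\ell)$.
\end{proof}

\begin{thebibliography}{BKR}

\bibitem[AV]{AV} M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

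\bibitem[Aus]{Aus} M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[Cap]{Cap} J.~A.~N.~Capellan, \emph{The McKay correspondence for dihedral groups: the moduli space and the tautological bundles}, arXiv:2405.09491.

\bibitem[CS]{CS} X.~Chen and S.~Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020).

\bibitem[CI]{CI} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

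\bibitem[Har]{Har} N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[Ish]{Ish} A.~Ishii, \emph{$G$-constellations and the maximal resolution of a quotient surface singularity}, Hiroshima Math. J. \textbf{50} (2020); arXiv:1710.03911.

\bibitem[IIN]{IIN} A.~Ishii, Y.~Ito and \'A.~Nolla de Celis, \emph{On $G/N$-Hilb of $N$-Hilb}, Kyoto J. Math. \textbf{53} (2013), 91--130.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem[Ked]{Ked} O.~K\k{e}dzierski, \emph{Danilov's resolution and representations of the McKay quiver}, Tohoku Math. J. \textbf{66} (2014), 355--375.

\bibitem[Kin]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

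\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[Lie]{Lie} C.~Liedtke, \emph{A McKay correspondence in positive characteristic}, arXiv:2207.06286.

\bibitem[LY]{LY} C.~Liedtke and T.~Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities}, arXiv:2304.14711.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[N1]{N1} S.~Nimura, \emph{Ishii's conjecture and Bridgeland stability conditions for dihedral reflection groups}, arXiv:2605.22474.

\bibitem[N2]{N2} S.~Nimura, \emph{Moduli spaces of $G$-constellations and birational geometry of quotient surfaces}, arXiv:2612.47682.

\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

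\bibitem[Tan]{Tan} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem[Tod]{Toda} Y.~Toda, \emph{Stability conditions and birational geometry of projective surfaces}, Compos. Math. \textbf{150} (2014), 1755--1788.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\bibitem[Yam]{Yam} R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, Duke Math. J. \textbf{174} (2025).

\end{thebibliography}

\end{document}
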